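\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\D{{\mathcal D}}
\def\LL{{\mathcal L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Laz}{Laz}

\begin{document}
\title{From $p$-groups and skew braces of arbitrary nilpotency class to Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group with $\gamma_{a+1}(G)\leq G^{p}$ and $\Omega_{1}(G)\leq Z_{b}(G)$, where $p>4a+2b$. We show that $G$ comes from a Lie ring through the Baker--Campbell--Hausdorff formula, and that this gives an isomorphism of categories. There is no restriction on the order or the nilpotency class of $G$. In particular, Lazard's correspondence and Kirillov's orbit method hold for all finite $p$-groups of rank less than $p/12$.

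We deduce a correspondence between skew braces and post-Lie rings of arbitrarily large order. For $p\geq 7$, every skew brace of $p$-power order comes from a post-Lie ring after passing to a strong left ideal whose index is bounded in terms of the rank alone.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. Lazard's correspondence \cite{Laz54} identifies finite $p$-groups of nilpotency class less than $p$ with Lie rings. The analogous passage from pre-Lie rings to braces is given by the group of flows \cite{AG, Rump, passage}. Building on \cite{shsm}, Smoktunowicz \cite{back} proved that $A/ann(p^{4})$ is a group of flows whenever $A$ is a brace of order $p^{n}$ with $n<p-1$. Trappeniers \cite{Trap} then obtained a full correspondence between skew braces and post-Lie rings of order $p^{n}$ with $n<p$. In all of these results the nilpotency class is less than $p$, because the formulas involve division by $p$ from degree $p$ onwards.

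Our purpose is to obtain an exact correspondence with no bound on the class. For a finite $p$-group $G$, let $G^{p}$ be the subgroup generated by the $p$-th powers and $\Omega_{1}(G)$ the subgroup generated by the elements of order $p$. For a Lie ring $L$ put $ann(p^{j})=\{x\in L:p^{j}x=0\}$. In both cases $\gamma_{i}$ and $Z_{i}$ denote the terms of the lower and upper central series. Let $a,b\geq 1$. We say that a group $G$, or a Lie ring $L$, of $p$-power order has {\em type $(a,b)$} if
\[\gamma_{a+1}(G)\leq G^{p},\quad \Omega_{1}(G)\leq Z_{b}(G),\qquad\mbox{respectively}\qquad \gamma_{a+1}(L)\subseteq pL,\quad ann(p)\subseteq Z_{b}(L).\]
Our main result is the following.

\begin{theorem}\label{Main}
Let $a,b\geq 1$ and let $p>4a+2b$ be a prime.
\begin{enumerate}
\item The Baker--Campbell--Hausdorff formula, with division by $p$ understood as in Lemma \ref{eval}, makes every Lie ring $L$ of type $(a,b)$ into a group $\exp(L)$ of type $(a,b)$ on the same set, in which $x^{n}=nx$.
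\item Every group of type $(a,b)$ equals $\exp(L)$ for exactly one Lie ring $L$ of type $(a,b)$ on its underlying set.
\item A map $L\rightarrow L'$ between Lie rings of type $(a,b)$ is a homomorphism if and only if it is a group homomorphism $\exp(L)\rightarrow \exp(L')$.
\end{enumerate}
\end{theorem}

The hypotheses hold automatically when the rank is small. The {\em rank} of $G$ is the least $r$ such that every subgroup of $G$ can be generated by $r$ elements. We define the {\em width} $w$ of $G$ by $|G:G^{p}|=p^{w}$, and the width of $L$ by $|L:pL|=p^{w}$. For abelian groups rank and width coincide.

\begin{corollary}\label{small}
If $p>6r$, then $\exp$ is an isomorphism from the category of nilpotent Lie rings of $p$-power order and width at most $r$ onto the category of finite $p$-groups of width at most $r$. Subrings correspond to subgroups, and ideals to normal subgroups. If $p>12r$, then Theorem \ref{Main} applies to every finite $p$-group of rank at most $r$.
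\end{corollary}

For skew braces we obtain the next two theorems. The definitions are recalled in Section \ref{braces}.

\begin{theorem}\label{skew}
Let $p>8r$. There is an isomorphism of categories, preserving underlying sets, between
\begin{itemize}
\item skew braces of $p$-power order whose additive group (equivalently, whose multiplicative group) has width at most $r$, and
\item left nilpotent post-Lie rings of $p$-power order and width at most $r$ whose underlying Lie ring is nilpotent.
\end{itemize}
Braces correspond to pre-Lie rings, and each such brace is the group of flows of its pre-Lie ring.
\end{theorem}

\begin{theorem}\label{virtual}
There is a function $f$ with the following property. Let $p\geq 7$ be a prime, and let $A$ be a skew brace of $p$-power order whose additive group has rank at most $r$. Then $A$ has a strong left ideal of index at most $f(r)$ which corresponds to a post-Lie ring as in Proposition \ref{post}. Likewise, every finite $p$-group of rank at most $r$ has a characteristic subgroup of index at most $f(r)$ to which Theorem \ref{Main} applies.
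\end{theorem}

We also prove Kirillov's character formula for all groups in Theorem \ref{Main} (Theorem \ref{orbit}), and give a Lie ring criterion for a group of small width to be the multiplicative group of a brace (Corollary \ref{IYB}).

For torsion-free pro-$p$ groups, correspondences without a bound on the class are due to Lazard \cite{Laz65} and, in dimension less than $p$, to Gonz\'alez-S\'anchez and Klopsch \cite{GK}. There division by $p$ is unique. In a finite group it is not, and the usual remedy is to pass to a section, as in \cite{Shalev, shsm, back}. The closest earlier result known to us is Weigel's correspondence for powerful $p$-central groups \cite{Weigel}, which is the case $a=b=1$; see also \cite{BP}. We do not use it. A pair of conditions resembling type $(a,b)$ was introduced for braces by Smoktunowicz \cite{outside}. She observed, for the powers of a single operator, that the choice made in dividing by $p$ is erased by further multiplications. Section \ref{division} applies this idea to all Lie polynomials. The passage back from groups to Lie rings, in Section \ref{recover}, writes $G$ as a quotient of a fibre product of a torsion-free group and a group of class less than $p$.

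The examples in Section \ref{examples} show that neither condition in the definition of type can be dropped, and that $p$ has to grow at least linearly with the width. We do not claim that our constants are optimal, and we obtain nothing for $p\leq 5$. The published results on which we rely, including Lazard's correspondence itself, are stated in Section \ref{quoted}.

\section{Division by $p$ in Lie rings of type $(a,b)$}\label{division}

In Sections \ref{division}--\ref{recover} we fix $a,b$ and $p>4a+2b$, and we put
\[h=\frac{p-1}{2},\qquad\mbox{so that}\qquad 2a+b\leq h.\]
Commutators $[x_{0},x_{1},\ldots ,x_{m}]$ are left normed. Let $L$ be a Lie ring of type $(a,b)$. Bracketing $b$ times with $L$ maps $ann(p^{j})$ into $ann(p^{j-1})$. Hence $L/ann(p)$ has type $(a,b)$, and for all $j$ we have
\begin{equation}\label{powers}
\gamma_{ja+1}(L)\subseteq p^{j}L,\qquad ann(p^{j})\subseteq Z_{jb}(L).
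\end{equation}
In particular $L$ is nilpotent. We regard $L$ as an algebra over the $p$-adic integers $\Z_{p}$.

\medskip
{\bf Definition 1.} For a finite set $X$, let $\LL_{k}(X)$ be the component of degree $k$ of the free Lie $\Z_{p}$-algebra on $X$. We write $\D(X)$ for the following set of Lie series over $\Q_{p}$:
\[\D(X)=\prod_{k\geq 1}p^{-\lfloor (k-1)/h\rfloor }\LL_{k}(X).\]
Substituting monomials of degrees $k_{1},\ldots ,k_{n}$ into a monomial of degree $n$ gives degree $k$ with $k-1=(n-1)+\sum_{i}(k_{i}-1)$. So the sets $\D(X)$ are closed under substitution, and in particular they are Lie algebras.

\medskip
We want to evaluate these series in $L$. Fix a map $\xi :X\rightarrow L$, so that each non-associative word $w$ in $X$ has a value in $L$. Let $j\geq 1$ and $\deg w\geq jh+1$. Call a bracketed subword $u$ of $w$ {\em good} if
\[\deg u\geq ja+1\qquad\mbox{and}\qquad \deg w-\deg u\geq jb.\]
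By (\ref{powers}) the value of $u$ is $p^{j}y$ for some $y\in L$; we call $y$ a {\em root} of $u$. Let $\delta_{j}(w)$ be the value of $w$ after $u$ has been replaced by $y$. Let $\delta_{0}(w)$ be the value of $w$ itself.

\begin{lemma}\label{trees}
Let $j\geq 1$ and $k\geq jh+1$. Every word $w$ of degree $k$ has a good subword, and $\delta_{j}(w)$ does not depend on the choices made. Moreover $\delta_{j}$ induces a $\Z_{p}$-linear map $\LL_{k}(X)\rightarrow L$, and $p\delta_{j}=\delta_{j-1}$.
\end{lemma}
\begin{proof}
Take a subword $u$ of the least degree which is at least $ja+1$. Its two factors have degree at most $ja$. So $\deg u\leq 2ja$, and $u$ is good because $h\geq 2a+b$.

Two roots of a good subword differ by an element of $ann(p^{j})\subseteq Z_{jb}(L)$. The rest of $w$ annihilates this element, since $[Z_{n}(L),\gamma_{d}(L)]\subseteq Z_{n-d}(L)$. Now let $u,u'$ be two good subwords. If $u$ lies inside $u'$, then replacing $u$ by a root turns $u'$ into a root of $u'$, and the two results agree. Otherwise $u$ and $u'$ are disjoint. If $y,y'$ are their roots, then the two results are obtained by replacing $(u,u')$ by $(y,p^{j}y')$ and by $(p^{j}y,y')$, so they agree again. If $y$ is a root for $j$ then $py$ is a root for $j-1$, whence $p\delta_{j}=\delta_{j-1}$.

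It remains to check the relations of the free Lie algebra. As $p$ is odd, they form the ideal generated by the elements
\[\rho =uv+vu\qquad\mbox{and}\qquad \rho =(uv)x-(ux)v-u(vx),\]
where $u,v$ are words and $x\in X$ is a {\em single letter}. Indeed, if the right multiplications $R_{y},R_{z}$ of an algebra are derivations, then $R_{yz}=R_{z}R_{y}-R_{y}R_{z}$ is a derivation, so the general Jacobi identity follows. Thus we must show that $\delta_{j}$ vanishes on each element $C[\rho ]$ of degree $k$ obtained by inserting $\rho $ into a marked place of a word $C$.

The element $C[\rho ]$ is a signed sum of two or three words. By a {\em common part} of these words we mean a subword of $u$, of $v$, or of $C$; in the last case the marked place, if it occurs, is filled with the respective term of $\rho $. Choose a common part of the least degree $d\geq ja+1$. If it is the marked place itself, then $d\leq \deg u+\deg v+1\leq 2ja+1$. Otherwise its two factors are common parts, and $d\leq 2ja$. In both cases $k-d\geq jb$, so this part is good in each of our words.

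If the chosen part does not contain the marked place, we replace it by the same root in each word. The signed sum is then zero, because $L$ is a Lie ring. If it contains the marked place, then its values have signed sum zero. We may therefore choose roots with signed sum zero, and again $\delta_{j}(C[\rho ])=0$.
\end{proof}

\begin{lemma}\label{eval}
Let $L$ be a Lie ring of type $(a,b)$. To each $f\in \D(X)$ and each $\xi :X\rightarrow L$ one can assign an element $f(\xi )\in L$ in such a way that the following hold.
\begin{enumerate}
\item The map $f\mapsto f(\xi )$ is a homomorphism of Lie $\Z_{p}$-algebras extending $\xi $. For some $c$ depending only on $L$, it vanishes on all series which begin in degree greater than $c$.
\item If $m\geq jh$ and $x_{0},\ldots ,x_{m}\in L$, then the value of $p^{-j}[x_{0},\ldots ,x_{m}]$ is
\begin{equation}\label{rule}
[y,x_{ja+1},\ldots ,x_{m}],\qquad\mbox{for any $y\in L$ with }\ p^{j}y=[x_{0},\ldots ,x_{ja}].
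\end{equation}
\item Evaluation commutes with homomorphisms of Lie rings of type $(a,b)$.
\item Evaluation commutes with substitution: $f(g_{1},\ldots ,g_{n})(\xi )=f(g_{1}(\xi ),\ldots ,g_{n}(\xi ))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w\in \LL_{k}(X)$ and $k\geq jh+1$ put $(p^{-j}w)(\xi )=\delta_{j}(w)$. This is well defined and linear by Lemma \ref{trees}, and it satisfies (\ref{rule}). The element (\ref{rule}) lies in $\gamma_{m-ja+1}(L)$, and $m-ja\geq m/2$. So all terms of large degree have value zero, and we can evaluate a series by truncating it. Homomorphisms map roots to roots, which gives the third assertion. The fourth, applied to $f=[s,t]$, shows that evaluation preserves brackets. It is therefore enough to prove the fourth assertion.

We may assume that $f=p^{-j}w$ for a word $w$. Since $\delta_{j}(w)$ depends only on the bracketing and on the values of the letters, we may give distinct names to all occurrences of letters and substitute for them one at a time. So suppose that the letter $t$ occurs once in $w$ and is to be replaced by $g$. By the Jacobi identity we may take $w=[t,x_{1},\ldots ,x_{m}]$ with $m\geq jh$. By (\ref{rule}), $\delta_{j}(w)$ is linear in the value of $t$, so we may also take $g=p^{-i}[z_{0},\ldots ,z_{l}]$ with $l\geq ih$.

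Write $z_{l+n}=x_{n}$, and identify letters with their values. Choose $y,y'\in L$ with
\[p^{i}y=[z_{0},\ldots ,z_{ia}],\qquad p^{j}y'=[y,z_{ia+1},\ldots ,z_{(i+j)a}].\]
Substituting first, we get $p^{-i-j}[z_{0},\ldots ,z_{l+m}]$, whose value is $[y',z_{(i+j)a+1},\ldots ,z_{l+m}]$. Evaluating first, we get $g(\xi )=[y,z_{ia+1},\ldots ,z_{l}]$, and
\[[g(\xi ),z_{l+1},\ldots ,z_{l+ja}]=p^{j}[y',z_{(i+j)a+1},\ldots ,z_{l+ja}].\]
Now (\ref{rule}) gives the same value as before.
\end{proof}

{\em Remark $1$.} A subword which is good for $(a,b)$ is good for all smaller parameters. So if $L$ has several types in the permitted range, they all give the same operations.

\section{Some properties of the groups $\exp(L)$}

Let $\Phi (s,t)=\log (e^{s}e^{t})$, and let $\Phi_{<p}$ be the sum of its terms of degree less than $p$. By Theorem \ref{lazard}, the term of degree $k$ lies in $p^{-j}\LL_{k}$, where $j=\lfloor (k-1)/(2h)\rfloor $. For $k\geq p$ we have $\lfloor (k-1)/h\rfloor \geq 2j\geq j+1$, so one factor $p$ is left over:
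\begin{equation}\label{split}
\Phi =\Phi_{<p}+p\Psi ,\qquad\mbox{where $\Psi \in \D(s,t)$ has no terms of degree less than $p$.}
\end{equation}
For $L$ of type $(a,b)$ we define $\exp(L)$ to be the set $L$ with the product $xy=\Phi (x,y)$. For a Lie ring $L$ of class less than $p$ we write $\Laz(L)$ for the classical Lazard group, with the product $\Phi_{<p}(x,y)$.

\begin{proposition}\label{exp}
If $L$ has type $(a,b)$, then $G=\exp(L)$ is a group of type $(a,b)$. Moreover $x^{n}=nx$, $G^{p}=pL$ and $\Omega_{1}(G)=ann(p)$.
\end{proposition}
\begin{proof}
The group axioms and the formula $\Phi (ms,ns)=(m+n)s$ are identities between series in $\D$, so they hold in $L$ by Lemma \ref{eval}. By (\ref{split}), reduction modulo $pL$ is a homomorphism of $G$ onto $\Laz(L/pL)$, a group of class at most $a$. Its kernel $pL$ is the set of $p$-th powers. Hence $\gamma_{a+1}(G)\leq pL=G^{p}$.

The set $ann(p)$ of solutions of $x^{p}=1$ is the kernel of $G\rightarrow \exp(L/ann(p))$, so it equals $\Omega_{1}(G)$. For $x\in L$ the subring $T=\Z x+ann(p)$ has class at most $b$. Its image in $L/ann(p)$ is cyclic, so $\Psi (T,T)\subseteq ann(p)$. By (\ref{split}), $T$ is a subgroup of $G$ equal to $\Laz(T)$. It follows that the group commutator of $x$ with an element of $ann(p)\cap Z_{i}(L)$ lies in $ann(p)\cap Z_{i-1}(L)$. Therefore $\Omega_{1}(G)\leq Z_{b}(G)$.
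\end{proof}

{\bf Definition 2.} A {\em lattice} is a nilpotent Lie $\Z_{p}$-algebra $\Lambda $, free of finite rank, with $\gamma_{h+1}(\Lambda )\subseteq p\Lambda $.

\medskip
Series from $\D(X)$ can be evaluated in $\Q_{p}\otimes \Lambda $, and on $\Lambda $ they take values in $\Lambda $. Thus $\Phi $ makes $\Lambda $ into a group $\exp(\Lambda )$. By multilinearity, congruence modulo $p^{e}\Lambda $ is compatible with the product; so $p^{e}\Lambda $ is a normal subgroup of index $|\Lambda /p^{e}\Lambda |$. By (\ref{split}) we have a surjective group homomorphism
\begin{equation}\label{modp}
\exp(\Lambda )\rightarrow \Laz(\Lambda /p\Lambda ),
\end{equation}
whose kernel $p\Lambda $ is the set of $p$-th powers and whose image has class at most $h$. An example of a lattice is the quotient $\D_{c}(X)$ of $\D(X)$ by the series which begin in degree greater than $c$.

\begin{lemma}\label{cover}
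Let $L$ have type $(a,b)$. There are a lattice $\Lambda $ and a surjection $\psi :\Lambda \rightarrow L$ which commutes with the evaluation of all series from the sets $\D(X)$. Its kernel $R$ satisfies $[R,\Lambda ,\ldots ,\Lambda ]\subseteq pR$, where $\Lambda $ appears $h$ times. In particular $R$ is a lattice.
\end{lemma}
\begin{proof}
Take $X=L$ and $\Lambda =\D_{c}(X)$, and let $\psi $ be evaluation at the identity map. The first statement is Lemma \ref{eval}. For $r\in R$ and $v_{i}\in \Lambda $, formula (\ref{rule}) with $y=0$ shows that $\psi (p^{-1}[r,v_{1},\ldots ,v_{h}])=0$.
\end{proof}

\begin{proposition}\label{homs}
Let $L,L'$ have type $(a,b)$. Every group homomorphism $\varphi :\exp(L)\rightarrow \exp(L')$ is a homomorphism of Lie rings.
\end{proposition}
\begin{proof}
We use induction on $|L|$, and assume that $L\neq 0$. We have $\varphi (px)=p\varphi (x)$. So $\varphi $ induces a group homomorphism $\exp(L/ann(p))\rightarrow \exp(L'/ann(p))$, which is a Lie homomorphism by induction. Fix $x,y\in L$, and let $\Lambda =\D_{c}(s,t)$ with $c$ large enough for both $L$ and $L'$. For every $f\in \Lambda $, the two sides of
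\begin{equation}\label{commutes}
\varphi (f(x,y))=f(\varphi (x),\varphi (y))
\end{equation}
agree modulo $ann(p)$. Multiplying by $p$, we see that (\ref{commutes}) holds for all $f\in p\Lambda $.

Both sides of (\ref{commutes}) are group homomorphisms in $f\in \exp(\Lambda )$. Hence the set of $f$ satisfying (\ref{commutes}) is a subgroup containing $s$, $t$ and $p\Lambda $. It is the preimage under (\ref{modp}) of a subgroup of $\Laz(\Lambda /p\Lambda )$, and such a subgroup is a Lie subring. So (\ref{commutes}) holds for $f=s+t$ and for $f=[s,t]$.
\end{proof}

\section{Recovering Lie rings from groups}\label{recover}

We begin with a lemma which is close to \cite[Theorem B]{GW}.

\begin{lemma}\label{quotient}
If $G$ is a group of type $(a,b)$, then $M=\Omega_{1}(G)$ satisfies $M^{p}=1$, and $\bar G=G/M$ has type $(a,b)$.
\end{lemma}
\begin{proof}
Clearly $\gamma_{a+1}(\bar G)\leq \bar G^{p}$. By Theorem \ref{potent}, $M^{p}=1$ and $\Omega_{1}(\bar G)^{p}=1$. Let $N/M=\Omega_{1}(\bar G)\cap Z_{b+1}(\bar G)$. A nontrivial normal subgroup of $\bar G/Z_{b}(\bar G)$ meets the centre, so it suffices to prove that $N/M\leq Z_{b}(\bar G)$.

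Put $N_{i}=\{x\in N:x^{p}\in M\cap Z_{i}(G)\}$, so that $N_{0}=M$ and $N_{b}=N$. Let $g\in G$. Since $N\leq Z_{2b+1}(G)$, the group $N\langle g\rangle $ has class at most $2b+1<p$, and hence is $\Laz(T)$ for a Lie ring $T$. The sets $M\cap Z_{i}(G)$ form a chain of ideals of $T$ with central factors. As $x^{p}=px$, the same is true of the sets $N_{i}$. Thus the group commutator of $g$ with an element of $N_{i}$ lies in $N_{i-1}$. Since $g$ was arbitrary, $N/M\leq Z_{b}(\bar G)$.
\end{proof}

\begin{proposition}\label{log}
Every group $G$ of type $(a,b)$ equals $\exp(L)$ for some Lie ring $L$ of type $(a,b)$.
\end{proposition}
\begin{proof}
We use induction on $|G|$. Let $G\neq 1$ and $M=\Omega_{1}(G)$. By Lemma \ref{quotient} and induction, $G/M=\exp(\bar L)$ with $\bar L$ of type $(a,b)$. Let $\psi :\Lambda \rightarrow \bar L$, with kernel $R$, be given by Lemma \ref{cover}, and form the group
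\[E=\{(v,g)\in \exp(\Lambda )\times G:\psi (v)=gM\}.\]
We identify $M$ with $0\times M$. Then $M\leq Z_{b}(E)$ and $E/M=\exp(\Lambda )$. The projection $\pi :E\rightarrow G$ is onto, with kernel $K=R\times 1$. We will make $E$ into a Lie ring and then divide by $K$.

\medskip
{\bf Part 1.} {\em The group $Q=E/E^{p}$ is finite of class less than $p$, and $E^{p}\cap M=1$.}

By (\ref{modp}), $E/E^{p}M=\Laz(\Lambda /p\Lambda )$. So $Q$ is finite, and $\gamma_{h+b+1}(E)\leq E^{p}$. Note that $h+b+1\leq p-1$. Choose $e$ with $p^{e-1}\Lambda \subseteq R$. Then Theorem \ref{potent} applies to the finite $p$-group $E/(p^{e}\Lambda \times 1)$, so every element of $E^{p}$ has the form $(v,g)^{p}(p^{e}v',1)$. If this element lies in $M$, then $pv=-p^{e}v'$. As $\Lambda $ is torsion-free, $v\in R$. Hence $g\in M$ and $g^{p}=1$, and the element is trivial.

\medskip
{\bf Part 2.} {\em A Lie ring structure on $E$.}

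Write $Q=\Laz({\mathfrak q})$, where ${\mathfrak q}$ is a Lie algebra over $\F_{p}$. The natural map $Q\rightarrow \Laz(\Lambda /p\Lambda )$ is a Lie homomorphism, and its kernel is the image of $M$. By Part 1, the homomorphism $E\rightarrow \exp(\Lambda )\times Q$ identifies $E$ with
\[\{(v,q)\in \Lambda \oplus {\mathfrak q}:\mbox{ $v$ and $q$ have the same image in }\Lambda /p\Lambda \}.\]
This is a Lie subring of $\Lambda \oplus {\mathfrak q}$, and from now on we use these coordinates. Powers in $E$ are integer multiples. By (\ref{split}), for $u=(v,q)$ and $u'=(v',q')$ we have
\begin{equation}\label{product}
uu'=\Phi_{<p}(u,u')+(p\Psi (v,v'),0).
\end{equation}

{\bf Part 3.} {\em $K$ is an ideal of the Lie ring $E$.}

We have $K=\{(r,\beta (r)):r\in R\}$ for a group homomorphism $\beta :\exp(R)\rightarrow Q$. It kills $pR$, because $Q^{p}=1$. By (\ref{modp}) for the lattice $R$, it factors through $\Laz(R/pR)$. Hence $\beta $ is a Lie homomorphism, and $K$ is a subring containing $pR\times 0$.

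Let $(v,q)\in E$. Since $K$ is a normal subgroup, $\beta (e^{\ad v}r)=e^{\ad q}\beta (r)$ for $r\in R$. Let $k\geq p$ and $j=\lfloor k/(2h)\rfloor $. The power of $p$ in $k!$ is at most $p^{j}$, whereas $(\ad v)^{k}R\subseteq p^{2j}R$ by Lemma \ref{cover}. So $(\ad v)^{k}/k!$ maps $R$ into $pR$. Thus the linear map $\beta :R/pR\rightarrow {\mathfrak q}$ intertwines the operators $\sum_{k<p}(\ad v)^{k}/k!$ and $\sum_{k<p}(\ad q)^{k}/k!$. On these spaces $(\ad v)^{p}=0$ and $(\ad q)^{p}=0$. Applying the logarithmic series truncated below degree $p$, we obtain $\beta ([v,r])=[q,\beta (r)]$, as required.

\medskip
{\bf Part 4.} {\em The additive and the multiplicative cosets of $K$ coincide.}

For $v\in \Lambda $ and $r\in R$ we have $\psi (\Psi (v,r))=\Psi (\psi (v),0)=0$, so $(p\Psi (v,r),0)\in K$. By (\ref{product}) and Part 3, $uK\subseteq u+K$ for all $u\in E$. There are $|G|$ multiplicative cosets. The additive map $(v,q)\mapsto \psi (v)$ from $E$ onto $\bar L$ has kernel $K\oplus M$, so there are $|\bar L||M|=|G|$ additive cosets as well. Hence $uK=u+K$.

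\medskip
{\bf Part 5.} By Parts 3 and 4, the set $G$ carries a Lie ring structure $L$ for which $\pi :E\rightarrow L$ is a Lie homomorphism. In it $nx=x^{n}$, so $ann(p)=M$, and the natural map $G\rightarrow G/M$ is a Lie homomorphism $L\rightarrow \bar L$ with kernel $ann(p)$.

The image of $M$ in $Q$ lies in $Z_{b}(Q)=Z_{b}({\mathfrak q})$. So $M$ lies in the $b$-th centre of the Lie ring $E$, and $ann(p)\subseteq Z_{b}(L)$. Next, $pE=p\Lambda \times 0$ gives $L/pL={\mathfrak q}/\beta (R)$. This is the Lazard Lie algebra of $Q/\beta (R)=G/G^{p}$, so it has class at most $a$. Therefore $L$ has type $(a,b)$, and Lemma \ref{eval} applies to it.

Finally let $x=\pi (v,q)$ and $y=\pi (v',q')$. Choose $u\in E$ with first coordinate $\Psi (v,v')$; then $pu=(p\Psi (v,v'),0)$. The elements $\pi (u)$ and $\Psi (x,y)$ of $L$ have the same image $\Psi (\psi (v),\psi (v'))$ in $\bar L=L/ann(p)$. Consequently $p\pi (u)=p\Psi (x,y)$. Applying $\pi $ to (\ref{product}) we get
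\[xy=\Phi_{<p}(x,y)+p\Psi (x,y)=\Phi (x,y),\]
so $G=\exp(L)$.
\end{proof}

{\bf Proof of Theorem \ref{Main}.} The first assertion is Proposition \ref{exp}. The third follows from Lemma \ref{eval} and Proposition \ref{homs}. In the second, existence is Proposition \ref{log}, and uniqueness follows by applying the third assertion to the identity map. \qed

\section{Groups of small width and the orbit method}

The width of an extension is at most the sum of the widths of the normal subgroup and of the quotient. We use this repeatedly.

\begin{lemma}\label{width}
Let $r\leq p-2$. A finite $p$-group has width at most $r$ if and only if it contains at most $p^{r}$ solutions of $x^{p}=1$. In this case the solutions form the subgroup $\Omega_{1}$, and all subgroups and quotients have width at most $r$.
\end{lemma}
\begin{proof}
Suppose that $G\neq 1$ has at most $p^{r}$ solutions. By induction on the order, a maximal subgroup has width at most $r$. So $G$ has width at most $p-1$, and by Theorem \ref{hall} its width is at most $r$. The remaining statements follow directly from Theorem \ref{hall}.
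\end{proof}

{\bf Proof of Corollary \ref{small}.} If $G$ has width at most $r$, then $G/G^{p}$ and the normal subgroup $\Omega_{1}(G)$ have order at most $p^{r}$. So $G$ has type $(r,r)$. The same holds for nilpotent Lie rings of width at most $r$, and $\exp$ preserves width by Proposition \ref{exp}. Both classes are closed under subobjects and quotients. Applying Theorem \ref{Main} to inclusions and to quotient maps, we obtain the statements about subgroups and normal subgroups.

Now let $G$ have rank at most $r$, and let $N$ be a normal subgroup with $N^{p}=1$. Put $N_{0}=N$ and $N_{i+1}=[N_{i},G]$. Then $[N_{r},N_{r}]\leq [N_{r},\gamma_{r+1}(G)]\leq N_{2r+1}$. So $N_{r}/N_{2r+1}$ is elementary abelian, of order at most $p^{r}$. Two consecutive terms among $N_{r},\ldots ,N_{2r+1}$ therefore coincide, which forces $N_{2r}=1$. Applied to the group $G/G^{p}$, this gives $\gamma_{2r+1}(G)\leq G^{p}$. For $p>12r$, Theorem \ref{potent} then allows us to take $N=\Omega_{1}(G)$. Hence $G$ has type $(2r,2r)$. \qed

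\medskip
By Theorem \ref{Main}, conjugation in $G=\exp(L)$ is additive, so $G$ acts on the characters of $(L,+)$. The next result was known for groups of class less than $p$ and for certain torsion-free pro-$p$ groups \cite{BS, Kir}. We follow the method of Boyarchenko and Sabitova \cite{BS}.

\begin{theorem}\label{orbit}
Let $G=\exp(L)$ have type $(a,b)$, where $p>4a+2b$. The irreducible complex characters $\chi $ of $G$ are in bijection with the $G$-orbits ${\mathcal O}$ of characters of $(L,+)$, by the formula
\[\chi (x)=|{\mathcal O}|^{-1/2}\sum_{\omega \in {\mathcal O}}\omega (x).\]
\end{theorem}
\begin{proof}
Let $\D=\D(s,t)$ and $\D^{+}=\prod_{k\geq 2}p^{-\lfloor (k-2)/h\rfloor }\LL_{k}(s,t)$. Then $\D^{+}$ contains $[\D,\D]$ and $\Phi -s-t$. For $\alpha \in \D$ and $n\geq 1$ we have $(\ad \alpha )^{n-1}s/n!\in \D$, so $e^{\ad \alpha }s-s\in \D^{+}$, and similarly for $t$. Hence
\[\Phi -e^{\ad \alpha }s-e^{\ad \beta }t\in \D^{+}\qquad\mbox{for all }\alpha ,\beta \in \D.\]
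If the lowest term of this series has degree $k$, it equals $[\alpha ',s]+[\beta ',t]$ with $\alpha ',\beta '\in \D$ of degree $k-1$. Adding $\alpha ',\beta '$ to $\alpha ,\beta $ removes that term. In the limit we obtain $\Phi =s'+t'$ with $s'=e^{\ad \alpha }s$ and $t'=e^{\ad \beta }t$.

The substitution $s\mapsto s'$, $t\mapsto t'$ preserves the lowest term of every series, so it is an automorphism of $\D$. By Lemma \ref{eval} it gives a bijection $(x,y)\mapsto (x',y')$ of $L\times L$ such that $x'$ is conjugate to $x$, $y'$ is conjugate to $y$, and $xy=x'+y'$. Therefore convolution of class functions is the same for $G$ and for $(L,+)$. Computed in $G$, the primitive idempotents of this algebra are $\chi (1)\chi /|G|$. Computed in $(L,+)$, they are $\sum_{\omega \in {\mathcal O}}\omega /|G|$. We equate the two lists and evaluate at the identity.
\end{proof}

\section{Skew braces and groups of flows}\label{braces}

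A {\em skew brace} \cite{GV} is a set $A$ with an additive group $(A,\cdot )$ and a multiplicative group $(A,\circ )$ such that $x\circ (yz)=(x\circ y)x^{-1}(x\circ z)$. It is a {\em brace} if $(A,\cdot )$ is abelian. The maps $\lambda_{x}(y)=x^{-1}(x\circ y)$ give an action of $(A,\circ )$ on $(A,\cdot )$, and we put
\[S(A)=(A,\cdot )\rtimes (A,\circ ).\]
A {\em strong left ideal} is a normal subgroup of $(A,\cdot )$ invariant under all $\lambda_{x}$. It is itself a skew brace.

A {\em post-Lie ring} is a Lie ring $P$ with a biadditive product $x\triangleright y=L_{x}(y)$ such that each $L_{x}$ is a derivation and $L_{\{x,y\}}=[L_{x},L_{y}]$, where $\{x,y\}=[x,y]+x\triangleright y-y\triangleright x$. The bracket $\{\,,\}$ defines a second Lie ring $P^{\circ }$, and we put $S(P)=P\rtimes P^{\circ }$. If $[\,,]=0$ then $P$ is a {\em pre-Lie ring}. We call $P$ {\em left nilpotent} if all sufficiently long products $L_{x_{1}}\cdots L_{x_{n}}$ vanish. We say that $A$ or $P$ has type $(a,b)$ if $S(A)$ or $S(P)$ does.

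\begin{proposition}\label{post}
Let $p>4a+2b$. The categories of skew braces and of post-Lie rings of type $(a,b)$ are isomorphic, by an isomorphism preserving underlying sets. If $A$ corresponds to $P$, then $(A,\cdot )=\exp(P)$ and $(A,\circ )\cong \exp(P^{\circ })$. Moreover $A$ is a brace if and only if $P$ is a pre-Lie ring, and then $A$ is the group of flows of $P$: the map
\[W(u)=\sum_{k\geq 1}\frac{1}{k!}L_{u}^{k-1}(u)\qquad\mbox{is bijective, and}\qquad W(u)\circ y=W(u)+\sum_{k\geq 0}\frac{1}{k!}L_{u}^{k}(y).\]
Here $p^{-j}L_{u}^{k}(y)$ means $L_{u}^{k-ja}(z)$, for any $z$ with $p^{j}z=L_{u}^{ja}(y)$.
\end{proposition}
\begin{proof}
We use the standard description of skew braces by semidirect products. A {\em triple} in a finite group or Lie ring $S$ consists of a normal subgroup or ideal $N$ and two complements $H,K$ to $N$, such that $H\cap K$ is trivial and $|H|=|N|$. Both $S(A)$ and $S(P)$ contain a triple, formed by the two factors and the diagonal.

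Conversely, for a triple in a group, each $x\in N$ determines a unique $h_{x}\in H$ with $xh_{x}\in K$. The formula $x\circ y=xh_{x}yh_{x}^{-1}$ makes $N$ a skew brace, and $(x,y)\mapsto xh_{y}$ is an isomorphism $S(N)\rightarrow S$ respecting the triples. For a triple in a Lie ring we define $h_{x}$ by $x+h_{x}\in K$, and $x\triangleright y=[h_{x},y]$ makes $N$ a post-Lie ring with $S(N)\cong S$. In both cases the homomorphisms of the structures on $N$ are exactly the restrictions of homomorphisms respecting the triples.

A triple is the same thing as a pair of idempotent endomorphisms of $S$ with a common kernel $N$, whose images meet trivially and have order $|N|$. By Theorem \ref{Main}, a Lie ring $S$ of type $(a,b)$ and the group $\exp(S)$ therefore have the same triples, with the same homomorphisms. This gives the isomorphism of categories. The subrings $N$ and $H$ are additive direct summands of $S$, so they have type $(a,b)$. Hence $(A,\cdot )=\exp(N)$ and $(A,\circ )\cong \exp(H)$. For an abelian Lie ring $\exp(N)=(N,+)$, so by uniqueness $\exp(N)$ is abelian exactly when $N$ is.

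Suppose that $N$ is abelian. For $u\in P$ put $n=(u,0)$ and $g=(0,u)$ in $S(P)$. Since $n+g\in K$, the element $x=\Phi (n+g,-g)$ of $N$ satisfies $xg\in K$ in the group. Thus $u\mapsto x$ is a bijection, and $\lambda_{x}=e^{\ad g}$ on $N$. It is classical that
\[\Phi (s+t,-t)=\sum_{k\geq 1}\frac{1}{k!}(\ad t)^{k-1}s+(\mbox{terms of degree at least two in $s$}).\]
The latter terms are combinations of elements $p^{-j}[s,\ldots ]$ of $\D(s,t)$ containing a second letter $s$. We evaluate them at $(n,g)$ by (\ref{rule}), with a root in $N$; this is possible because $N\cap p^{j}S=p^{j}N$. If the second $s$ is among the first $ja+1$ letters, we can take the root $0$. Otherwise it is bracketed with an element of the abelian ideal $N$. In either case the value is zero. So $x=W(u)$, and the stated formulas follow from (\ref{rule}).
\end{proof}

For braces, the next lemma is related to Bachiller's comparison of additive and multiplicative orders \cite{Bach}.

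\begin{lemma}\label{both}
Let $r\leq p-3$ and let $A$ be a skew brace of $p$-power order. Then $(A,\cdot )$ has width at most $r$ if and only if $(A,\circ )$ has width at most $r$.
\end{lemma}
\begin{proof}
Let $I$ be a strong left ideal whose additive group has width at most $p-2$, and let $x\in I$. The subgroup $I\langle h_{x}\rangle $ of $S(A)$ has width at most $p-1$, and $x^{\circ p}=(xh_{x})^{p}h_{x}^{-p}$. By Theorem \ref{hall}, $x^{\circ p}=1$ if and only if $x^{p}=1$. Taking $I=A$ and using Lemma \ref{width}, we get one implication.

Suppose that $(A,\circ )$ has width at most $r$. As $S(A)$ is a $p$-group, there is a chain of strong left ideals $1=I_{0}<\cdots <I_{n}=A$ with factors of order $p$. If $(I_{k},\cdot )$ has width at most $r$, then $(I_{k+1},\cdot )$ has width at most $p-2$. By the first paragraph it has at most $p^{r}$ solutions of $x^{p}=1$, so its width is at most $r$. The result follows by induction.
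\end{proof}

{\bf Proof of Theorem \ref{skew}.} The equivalence of the two width conditions is Lemma \ref{both}. Let $A$ satisfy them, and let $S=S(A)=NH$. Then $S$ has width at most $2r$, so $\Omega_{1}(S)\leq Z_{2r}(S)$. In $S/S^{p}$ the images of $N$ and $H$ have order at most $p^{r}$. The first is normal and so lies in the $r$-th centre, and the second has class at most $r$. Hence $S/S^{p}$ has class at most $r$, and $A$ has type $(r,2r)$.

Let $P$ be a left nilpotent post-Lie ring on a nilpotent Lie ring. The lower central series of $P$ can be refined to a series on whose factors all $L_{x}$ vanish. So $P\rtimes \{L_{x}:x\in P\}$ is nilpotent. It contains $P^{\circ }$ by means of $x\mapsto (x,L_{x})$, and it follows that $S(P)$ is nilpotent (compare \cite[Section 3]{Trap}). Conversely, if $S(P)$ is nilpotent then $P$ is nilpotent and left nilpotent. If in addition $P$ has width at most $r$, then the argument of the first paragraph shows that $P$ has type $(r,2r)$.

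Since $p>8r$, Proposition \ref{post} applies with $(a,b)=(r,2r)$. It preserves width, because $(A,\cdot )=\exp(P)$. \qed

\begin{corollary}\label{IYB}
Let $G=\exp(L)$ be a finite $p$-group of width $r$, where $p>8r$. Then $G$ is the multiplicative group of a brace if and only if $L$ admits a left nilpotent pre-Lie product with $x\triangleright y-y\triangleright x=[x,y]$.
\end{corollary}
\begin{proof}
By Theorem \ref{skew} and Proposition \ref{post}, $G$ is the multiplicative group of a brace exactly when $G\cong \exp(P^{\circ })$ for a left nilpotent pre-Lie ring $P$ of width at most $r$. By Theorem \ref{Main} this means that $L\cong P^{\circ }$.
\end{proof}

\section{Skew braces of arbitrary rank}

{\bf Proof of Theorem \ref{virtual}.} Put $l=\lceil \log_{2}r\rceil $. By Theorem \ref{powerful}, $(A,\cdot )$ has a characteristic powerful subgroup $I_{0}$ of index at most $p^{rl}$. So $(A,\cdot )$ has width at most $w=r(l+1)$. If $p>8w$, then $A$ itself has type $(w,2w)$ by the proof of Theorem \ref{skew}, and we are done. For the remaining primes it suffices to find a characteristic subgroup of $(A,\cdot )$ which is a skew brace of type $(1,1)$ and whose index is bounded in terms of $p$ and $r$.

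Let $I_{i}=I_{0}^{p^{i}}$, the powers being taken in $(A,\cdot )$. These subgroups are characteristic, so they are strong left ideals, and $x\circ I_{i}=xI_{i}$. Let $C$ be the kernel of the action of $(A,\circ )$ on $I_{0}/I_{1}$. Its index is at most $p^{r^{2}}$. The $p$-th power maps $I_{i}/I_{i+1}\rightarrow I_{i+1}/I_{i+2}$ are onto, so $C$ acts trivially on every $I_{i}/I_{i+1}$. Choose $1\leq j\leq r^{2}+1$ with $C\circ I_{j}=C\circ I_{j+1}$. Then $C$ meets every coset of $I_{j+1}$ in $I_{j}$.

Let $i\geq j$ and $x\in I_{i}\cap C$. The group $I_{i}/I_{i+2}$ is abelian, and its endomorphism $\nu =\lambda_{x}-1$ satisfies $\nu^{2}=p\nu =0$. Hence $\sum_{k=0}^{p-1}(1+\nu )^{k}=p$, which gives
\[x^{\circ p}=x\lambda_{x}(x)\cdots \lambda_{x}^{p-1}(x)\equiv x^{p}\pmod{I_{i+2}}.\]
By induction on $i\geq j$, every coset of $I_{i+2}$ in $I_{i+1}$ contains an element $x^{\circ p}$ with $x\in I_{i}\cap C$. It follows that $I_{j}\subseteq C$, and that $I_{i+1}\subseteq (I_{i},\circ )^{p}$ for $i\geq j$.

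Thus for $i\geq j$ the two operations on $I_{i}$ agree modulo $I_{i+1}$, and $S(I_{i})\rightarrow (I_{i}/I_{i+1})^{2}$ is a homomorphism onto an elementary abelian group. Its kernel $S(I_{i+1})$ is contained in $S(I_{i})^{p}$, and so is equal to it. Therefore all $S(I_{i})$ with $i\geq j$ are powerful, of width at most $2r$. By Theorem \ref{potent}, $\Omega_{1}(S(I_{j}))$ has at most $p^{2r}$ elements. It is therefore centralised by $S(I_{j})^{p^{2r}}=S(I_{j+2r})$. So $I_{j+2r}$ has type $(1,1)$, and its index in $A$ is at most $p^{rl+r(r+1)^{2}}$.

For the last statement of the theorem, regard a group $G$ as the skew brace $(G,\cdot ,\cdot )$. The strong left ideal $I$ found above is a characteristic subgroup, and $S(I)=I\times I$. \qed

\section{Some examples}\label{examples}

{\bf Example 1.} The wreath product $C_{p}\wr C_{p}$ has width $p$. It contains elements of order $p^{2}$, and more than $p^{p}$ of its $p^{p+1}$ elements satisfy $x^{p}=1$. So it carries no abelian group structure with $nx=x^{n}$. Similarly, the brace given by the radical ring $x\F_{p}[x]/(x^{p+1})$ has additive rank $p$, additive exponent $p$ and multiplicative exponent $p^{2}$, whereas the two groups in Proposition \ref{post} have equal exponents. Thus the bounds on $p$ in Corollary \ref{small} and Theorem \ref{skew} can be improved at most by a constant factor.

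\medskip
{\bf Example 2.} Let $B$ be the direct sum of cyclic groups $\langle e_{i}\rangle $ of order $p^{i}$, for $1\leq i\leq p+1$, and put $e_{0}=e_{p+2}=0$. For a nilpotent endomorphism $T$ of $B$, let $G=B\rtimes \langle g\rangle $, where $g$ acts as $1+T$ and the order of $g$ is $p$ times the order of $1+T$.

If $Te_{i}=pe_{i+1}$, then $\gamma_{2}(G)\leq G^{p}$. But $g^{p}$ does not commute with the element $e_{1}$ of order $p$, since $(1+T)^{p}e_{1}=e_{1}+p^{p}e_{p+1}$. In a Lie ring, on the other hand, $[pL,ann(p)]=0$.

If $Te_{i}=e_{i-1}$, then $\Omega_{1}(G)\leq Z_{1}(G)$. The commutator of $g^{p}$ and $e_{p+1}$ lies in $G^{p}\cap B$ and is congruent to $\pm e_{1}$ modulo $pB$, while the only $p$-th powers lying in $B$ are the elements of $pB$. So the $p$-th powers do not form a subgroup, in contrast with Proposition \ref{exp}. Hence neither of the two conditions defining type $(a,b)$ is sufficient by itself.

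\section{Results quoted from the literature}\label{quoted}

Here $p$ is an odd prime. For the first theorem see \cite{Laz54}, \cite[Chapters 9 and 10]{Khu} and, for the denominators, \cite[Chapter 6]{DDMS}.

\begin{theorem}\label{lazard}
The component of degree $k$ of $\log (e^{s}e^{t})$ lies in $p^{-\lfloor (k-1)/(p-1)\rfloor }\LL_{k}(s,t)$. The product $xy=\Phi_{<p}(x,y)$ gives an isomorphism $\Laz$ from the category of Lie rings of $p$-power order and class less than $p$ onto the category of finite $p$-groups of class less than $p$. Under it $x^{n}=nx$ and $xyx^{-1}=e^{\ad x}y$, and subrings, ideals, quotients and central series correspond to subgroups, normal subgroups, quotients and central series.
\end{theorem}

\begin{theorem}\label{potent}\cite{Arg, GJ}
Let $G$ be a finite $p$-group with $\gamma_{p-1}(G)\leq G^{p}$. Then every element of $G^{p}$ is a $p$-th power, $\Omega_{1}(G)^{p}=1$, and $|\Omega_{1}(G)|=|G:G^{p}|$.
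\end{theorem}

The following is due to P. Hall.

\begin{theorem}\label{hall}\cite[III.10]{Hup}
A finite $p$-group $G$ with $|G:G^{p}|<p^{p}$ is regular. In particular $x^{p}=y^{p}$ if and only if $(xy^{-1})^{p}=1$, and the solutions of $x^{p}=1$ form a subgroup of order $|G:G^{p}|$.
\end{theorem}

A finite $p$-group $G$ is {\em powerful} if $\gamma_{2}(G)\leq G^{p}$. The last theorem is due to Lubotzky and Mann.

\begin{theorem}\label{powerful}\cite[Chapters 1 and 2]{DDMS}
A finite $p$-group of rank at most $r$ has a characteristic powerful subgroup of index at most $p^{r\lceil \log_{2}r\rceil }$. If $G$ is powerful and $G_{i}=G^{p^{i}}$, then $G_{i+1}=G_{i}^{p}$, $[G_{i},G_{j}]\leq G_{i+j+1}$, and $x\mapsto x^{p}$ induces a homomorphism of $G_{i}/G_{i+1}$ onto $G_{i+1}/G_{i+2}$.
\end{theorem}

\end{document}
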